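\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\ff}{\mathbb F}
\newcommand{\bbT}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\oO}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\cM}{\overline{\mathcal M}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bb}{\mathbf b}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\Hom}{Hom}
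\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}

\title[Quantum product of hypertoric stacks]{The quantum product and the Gromov-Witten classes of hypertoric Deligne-Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give closed formulas for the equivariant quantum product of an arbitrary hypertoric Deligne-Mumford stack. They cover multiplication by every Chen-Ruan class, at every parameter of degree two, twisted directions included. This corrects and extends the formula of Jiang and Tseng for the small quantum product by a divisor. We then determine the Gromov-Witten classes in all genera, show that they are rational functions, and find the exact orders of their poles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
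McBreen and Shenfeld \cite{MS} computed quantum multiplication by divisors on smooth hypertoric varieties, by the method of Braverman-Maulik-Okounkov \cite{BMO}. Divisors generate the cohomology of these varieties, so the whole small quantum ring follows. Jiang and Tseng took up the same question for the hypertoric Deligne-Mumford stacks of \cite{JT1}. Their main result \cite[Theorem 1.1]{JT} is a formula for the small quantum product by an untwisted divisor.

For a stack this is only part of the quantum product. Twisted sectors of age one give further classes of degree two, and further parameters. Even all classes of degree two need not generate the ring, as $[\cc^4/\pm1]$ shows. In this paper we compute the product of any two classes at any parameter of degree two. We then pass from three points in genus zero to any number of points in any genus. No condition is imposed on the stacky hyperplane arrangement.

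\subsection{The toric arrangement}\label{intro:arrangement}
Let $\A=(N,\beta,\theta)$ be a stacky hyperplane arrangement. Thus $N$ is a finitely generated abelian group of rank $d$, possibly with torsion, $\beta$ is given by nontorsion elements $b_1,\dots,b_m$ spanning $N_\qq$, and $\theta$ is generic. Put $M=\Hom(N,\zz)$, and let $\overline v$ be the image of $v\in N$ in $\overline N=N/N_\tor$.

The hypertoric stack $X=X_\A$ has dimension $2d$ and carries an action of $\bbT=(N\otimes\cc^\times)\times\cc^\times$. Let $u_1,\dots,u_m$ be its equivariant divisor classes. The equivariant parameters are the weight $\hbar$ of the symplectic form and the classes $\lambda_\chi=\sum_i\chi(b_i)u_i$ for $\chi\in M_\cc$. Let $K$ be an algebraic closure of $\cc(\lambda,\hbar)$, and put $V=H^*_{\CR,\bbT}(X)\otimes K$.

Call $J\subset[m]$ \emph{independent} if the $\overline b_i$, $i\in J$, are linearly independent, and a \emph{basis} if also $|J|=d$. Let $N_J\subset N$ consist of the $v$ that can be written $\overline v=\sum_{i\in J}c^J_i(v)\overline b_i$ with $c^J_i(v)\in\qq$. Fix a common denominator $\ell$ for all these coordinates. Suppose that all $c_i=c_i^J(v)$ lie in $[0,1]$. Then $v-\sum_{c_i=1}b_i$, with the cone on $\{i:0<c_i<1\}$, is a box element. Let $\one_{J,v}$ be the unit class of its twisted sector, and put
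$$\phi_{J,v}=\one_{J,v}\prod_{i\in J,\ c_i=1}u_i\prod_{i\in J,\ c_i=0}(\hbar-u_i).$$

Consider pairs $(J,\eta)$, where $J$ is independent and $\eta:N_J\to\cc^\times$ is a character with $\eta(b_i)=-1$ for $i\in J$. They label the connected components of $\{t^{b_i}=-1,\ i\in J\}$ in $\check T=\Hom(N,\cc^\times)$. For $|J|=1$, $d-1$ and $d$ we call them \emph{hypertori} $H$, \emph{lines} $E$ and \emph{vertices} $p$. We write $p\in H$ or $p\in E$ if the pair $H$ or $E$ is a restriction of the pair $p=(B,\eta_p)$. So every vertex lies on $d$ hypertori and $d$ lines.

For $H=(\{i\},\eta_H)$ put $i(H)=i$, and write $\overline b_i=\ell_Ha_H$ with $a_H\in\overline N$ primitive and $\ell_H>0$. With $c=c_i^{\{i\}}$, define
$$D_H=-\frac1{\ell_H|N_\tor|}\sum_{v\in N_{\{i\}},\ 0<c(v)\le1}\eta_H(v)^{-1}\phi_{\{i\},v}.$$
By orthogonality of characters, $\sum_{i(H)=i}D_H=u_i$, and the images of the $D_H$ span $H^2_\CR(X)$. We study the quantum product $\star_\tau$ at
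$$\tau=\sum_H\tau_HD_H,\qquad\text{and we put}\qquad q_H=Q_{i(H)}e^{\tau_H}.$$
Here the Novikov monomial of a curve class $\delta$ is $Q^\delta=\prod_iQ_i^{\langle u_i,\delta\rangle}$. Let $\B$ be the torus with coordinates $q_H^{1/\ell}$. For $D=\sum d_HD_H$ with $d_H\in\cc$, put $\partial_D=\sum d_Hq_H\,\partial/\partial q_H$.

The parameters $q_H$ move the hypertori independently. Namely, we place $H$ at $\{y_H=1\}\subset\check T$, where
$$y_H(t)=\frac{q_H^{1/\ell_H}}{|N_\tor|}\sum_{\overline v=a_H}\eta_H(v)^{-1}t^v,$$
and we place a vertex $p=(B,\eta_p)$ at the point of $\check T$ given by
$$p^v=\eta_p(v)\prod_{H\ni p}q_H^{-c^B_{i(H)}(v)}.$$
If $p\in H$, then $y_H=(t/p)^{a_H}$ on the component of $\check T$ containing $p$, and $y_H=0$ on the other components.

A \emph{normal} of a line $E=(I,\eta)$ is one of the two primitive $\chi\in M$ that vanish on $N_I$. Once a normal is chosen, a vertex $p\in E$ with basis $I\cup\{i\}$ has a sign $\epsilon_p=\sgn\chi(b_i)$. Two vertices $p,p'\in E$ determine a monomial $q_{pp'}$ on $\B$ by
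$$(p'/p)^v=q_{pp'}^{\chi(v)}\qquad(v\in N).$$
A \emph{wall} is a hyperplane $\{\chi=k\}\subset N_\rr$, where $\chi$ is a normal and $k\in\zz$. A point $\xi\in N_\rr$ is \emph{generic} if it lies on no wall, and \emph{small} if all $|c_i^B(\xi)|<1/\ell$. Fix a small generic $\xi$. For each vertex $p=(B,\eta_p)$ put
$$S_p=\sum_{\overline v\in\xi+\sum_{i\in B}[0,1]\overline b_i}\eta_p(v)^{-1}\phi_{B,v}.$$
These classes form a basis of $V$, see Lemma \ref{basis}.

\subsection{The quantum product}

\begin{thm}\label{main1}
Let $D=\sum d_HD_H$, and let $p$ be a vertex with basis $B$. Write $\lambda^B_i=\lambda_\chi$ for $\chi=c^B_i$. Then
\begin{align*}
D\star_\tau S_p={}&\Bigg(\sum_{H\ni p}d_H\lambda^B_{i(H)}-\hbar\sum_{H\not\ni p}\frac{\partial_D(y_H(p))}{1-y_H(p)}\Bigg)S_p\\
&+\hbar\sum_{E\ni p}\ \sum_{p'\in E,\ p'\ne p}\epsilon_p\epsilon_{p'}\frac{\partial_Dq_{pp'}}{1-q_{pp'}}\,S_{p'},
\end{align*}
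where each line is given the normal with $\chi(\xi)>0$.
\end{thm}

The case $D=u_i$, $\tau=0$ is the subject of \cite[Theorem 1.1]{JT}. In \S\ref{sec:Steinberg} we also write this case as a sum over circuits. We find there that the exponents of the Novikov variable in \cite[Theorem 1.1]{JT} have to be amended, already for $T^*\pp(1,2)$.

To multiply by classes of higher degree, attach an operator to each wall. For a normal $\chi$ put $\nu_\chi=\sum_i\max(0,-\chi(b_i))$. A vertex $p$ lies on at most one line $E$ with normal $\chi$. If it lies on one, put
\begin{equation}\label{wall:operator}
\mathsf W_{\chi,k}S_p=S_p-\frac{\hbar}{\lambda_\chi+\nu_\chi\hbar}\sum_{p'\in E}\epsilon_p\epsilon_{p'}\,q_{pp'}^k\,S_{p'}.
\end{equation}
Otherwise put $\mathsf W_{\chi,k}S_p=S_p$. For $v\in N$, choose a path from $\xi+\overline v$ to $\xi$ that crosses walls one at a time. Let $\{\chi_1=k_1\},\dots,\{\chi_s=k_s\}$ be the walls in the order crossed, with $\chi_j$ increasing at the $j$-th crossing. Put
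$$\mathsf T_vS_p=p^v\,\mathsf W_{\chi_s,k_s}\cdots\mathsf W_{\chi_1,k_1}S_p.$$
Finally, consider the following functions on $\check T$, of which $F$ is multivalued:
\begin{equation}\label{cone:function}
F=-\lambda\cdot\log t+\hbar\sum_H\log(1-y_H),\qquad
G_p=\frac{\sum_{v\in\Pi_p}(t/p)^v}{\prod_{H\ni p}(1-y_H)}.
\end{equation}
Here $\Pi_p=\{v\in N:\overline v\in\xi+\sum_{H\ni p}[0,1]a_H\}$. For $\gamma=\sum\gamma_pS_p$ put $f_\gamma=\hbar^d\sum\gamma_pG_p$. Let $\Jac(F)$ be the ring of functions on the critical scheme of $F$ in the complement of the hypertori. We take it over the field $\ff$ of \S\ref{setup}.

\begin{thm}\label{main2}
The map $\gamma\mapsto f_\gamma$ is a ring isomorphism $(V\otimes\ff,\star_\tau)\to\Jac(F)$. Under it, $\mathsf T_v$ is multiplication by $t^v$. For every vertex $p$,
$$S_p\star_\tau-\ =\ \Big(\sum_{v\in\Pi_p}p^{-v}\,\mathsf T_v\Big)\prod_{H\ni p}\big(\hbar-\ell_H\,D_H\star_\tau-\big).$$
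\end{thm}

With Theorem \ref{main1}, this gives every structure constant of $\star_\tau$ as a finite sum of explicit rational functions.

\subsection{Gromov-Witten classes in all genera}
For $2g-2+n>0$, let $\Omega_{g,n}$ be the equivariant Gromov-Witten class of $X$ at $\tau$. It is an $n$-linear form on $V$ with values in $H^*(\cM_{g,n})[\![Q,\tau]\!]$. In genus zero its integrals are the Taylor coefficients at $\tau$ of the big quantum product. By the theorem of Givental and Teleman, $\Omega_{g,n}$ is a finite sum over stable graphs, built from the idempotents of $\star_\tau$ and an $R$-matrix.

The critical points $\alpha$ of $F$ turn out to be nondegenerate. By Theorem \ref{main2} they index the idempotents $\mathsf e_\alpha$. Let $\Hess F$ be the Hessian determinant in the coordinates $\log t$ given by a basis of $\overline N$. Define $\langle f\rangle_\alpha(z)=f(\alpha)+O(z)$ by the stationary phase expansion at $\alpha$:
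$$\int e^{F/z}f\,d\log t\ \sim\ e^{F(\alpha)/z}\,\frac{(-2\pi z)^{d/2}}{\sqrt{\Hess F(\alpha)}}\ \langle f\rangle_\alpha(z).$$
With $B_k(c)$ the Bernoulli polynomials, put
$$\mathsf s_c(x)=\exp\Big(\sum_{k\ge1}\frac{(-1)^{k+1}B_{k+1}(c)}{k(k+1)}x^k\Big).$$

Let $C$ be a minimal set of hypertori, in one component of $\check T$, whose vectors $a_H$ are linearly dependent. The members of $C$ have a common point exactly when a certain monomial, involving precisely the $q_H$ with $H\in C$, equals $1$. The \emph{discriminant} is the union of these hypersurfaces in $\B$. Each of its irreducible components determines $C$, and we call $|C|-1$ the \emph{rank} of the component.

\begin{thm}\label{main3}
\hfill
\begin{enumerate}
\item We have $(\mathsf e_\alpha,\mathsf e_\alpha)^{-1}=\Delta_\alpha:=|N_\tor|^2\hbar^d\Hess F(\alpha)$, and the $R$-matrix of $X$ is given by
$$R(z)^{-1}\gamma=\mathsf s_0(z/\hbar)^d\sum_\alpha\langle f_\gamma\rangle_\alpha(-z)\,\mathsf e_\alpha .$$
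\item Each $\Omega_{g,n}(S_{p_1},\dots,S_{p_n})$ is the expansion of a rational function on $\B$. This function does not depend on $\theta$, and it is regular away from the discriminant.
\item Along a component of the discriminant of rank $r$, the form $\Omega_{g,n}$ has a pole of order at most $r(2g-2+n)$. If $n\ge1$, the order is exactly $r(2g-2+n)$.
\end{enumerate}
\end{thm}

\begin{rmk}
\hfill
\begin{enumerate}
\item We use the comparison of $X$ with its Lawrence toric stack from \cite{JT}, and the toric mirror theorem \cite{CCIT1}. Jacobian presentations of the quantum ring are known: see \cite{MS} for smooth $X$, \cite[Theorem 1.2]{JT} for $\tau=0$, and \cite{CCIT3} for toric stacks. In \cite{CCIT3} the mirror map, and the identification of the Jacobian ring with $V$, are defined by a recursion in $Q$ and $\tau$. The point here is to find both in closed form, which is what yields the structure constants.
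\item For smooth $X$ the function $F$ appears in \cite{MS}. For $[\cc^2/\mu_n]$, the description of flat coordinates as logarithms of roots of a polynomial is in \cite{CCIT0}. Proposition \ref{GM} is a toric version of the Gauss-Manin computation with logarithmic forms in \cite{SV}. The classes $S_p$ and the factorization of $\mathsf T_v$ are modelled on the stable envelopes and shift operators of \cite{MO}.
\item The method for Theorem \ref{main3}(1) is Givental's \cite{Gi}, extended to orbifolds in \cite{Zong}. Its use for hypertoric stacks was proposed in \cite[Remark 6.6]{JT}. Rationality in all genera was proved for $\mathrm{Hilb}^n(\cc^2)$ in \cite{PT}, and the properness argument in \S\ref{sec:rational} is as in \cite[\S9]{Nes}. Earlier higher genus results close to ours concern $A_n$-surfaces \cite{Maulik}, \cite{Zhou} and the Lawrence toric variety of $T^*\pp^n$ \cite{ILLW}, \cite{DS}. The change of $\theta$ in genus zero is treated in \cite{CIJ}, \cite{JT3}.
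\end{enumerate}
\end{rmk}

\subsection{Further studies}
For a parameter with components of degree greater than two, Theorem \ref{main3} gives each Taylor coefficient of the big quantum product by a finite formula. We do not sum this Taylor series. It would also be interesting to derive Theorem \ref{main1} from a geometric theory of stable envelopes for symplectic stacks.

\subsection{Outline}
The results that we quote in genus zero are collected in \S\ref{sec:prelim}. In \S\ref{sec:functions} we prove identities among the functions $G_p$. Theorems \ref{main1} and \ref{main2} are deduced in \S\ref{sec:product}. In \S\ref{sec:Steinberg} we compare with \cite{JT} and give two examples. Theorem \ref{main3} is proved in \S\ref{sec:genus}.

\subsection{Set-up}\label{setup}
We work over $\cc$. For $J\subset[m]$ put $e_J=\sum_{i\in J}e_i\in\zz^m$, and let $\sigma_J$ be the cone on the $\overline b_i$, $i\in J$. We set $c^J_i=0$ for $i\notin J$. The fractional part of $x$ is $\langle x\rangle$. For $\chi\in M_\cc$, the derivation $\partial_\chi$ is given by $\partial_\chi t^v=\chi(v)t^v$, so that $\partial_\chi(\lambda\cdot\log t)=\lambda_\chi$.

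Let $\Lambda=K[\![Q,\tau]\!]$ be the ring of power series in the $\tau_H$ and the $Q^\delta$, where $\delta\in\frac1\ell\zz^m$ lies in the Mori cone. We call elements of the Mori cone \emph{effective}. Adjoin to $\Lambda$ the monomials $Q^\delta$ for all $\delta\in\frac1\ell\zz^m$, and let $\ff$ be the fraction field of the result. It contains $K(\B)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hypertoric geometry}\label{sec:geometry}
We refer to \cite{HS}, \cite{JT1} and \cite[\S2]{JT} for the following facts. The Lawrence toric stack $X_\theta$ is semi-projective. Its lattice is $N_L=N\oplus\zz^m$, and its rays are generated by
$$\bb_i=(b_i,e_i),\qquad \bb_{i'}=(0,e_i)\qquad(i\in[m]).$$
The corresponding $\bbT$-equivariant divisor classes are $u_i$ and $u_{i'}=\hbar-u_i$. An index $\rho$ runs over all $2m$ rays. The lattice points in the support of the fan form the monoid
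$$\mathsf K=\Big\{(v,k)\in N\oplus\zz^m_{\ge0}:\ \overline v\in\sum_i[0,k_i]\overline b_i\Big\}.$$
For $\mu=(\chi,\mu_1,\dots,\mu_m)\in\Hom(N_L,\zz)$ put $\lambda_\mu=\sum_\rho\mu(\bb_\rho)u_\rho=\lambda_\chi+\hbar\sum\mu_i$. If $\mu\geq 0$ on $\mathsf K$ then all $\mu_i\ge0$. Hence
\begin{equation}\label{nonzero:weight}
\lambda_\mu\ne0\quad\text{if $\mu\neq0$ and $\mu\ge0$ on $\mathsf K$.}
\end{equation}

Curve classes are relations $\delta\in\qq^m$ with $\sum\delta_i\overline b_i=0$, and we put $\delta_{i'}=-\delta_i$. If the support of $\delta$ is a circuit, then exactly one of $\pm\delta$ is effective. The minimal sets of rays that span no cone are the sets $\{\rho:\delta_\rho>0\}$ for these effective $\delta$. In particular, $\{i,i':i\in J\}$ spans a cone if and only if $J$ is independent.

The stack $X$ is the zero fibre of the smooth moment map $X_\theta\to\cc^{m-d}$. Both stacks have the same $\bbT$-fixed points, one for each basis $B$, with isotropy group $N/\zz B$, where $\zz B=\sum_{i\in B}\zz b_i$. The tangent weights of $X$ there are $u_i|_B$ and $u_{i'}|_B$ for $i\in B$. They are nonzero modulo $\hbar$. For $j\notin B$, we have $u_j|_B=0$ if the relation $e_j-c^B(b_j)$ is effective, and $u_j|_B=\hbar$ otherwise.

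\subsection{Equivariant Chen-Ruan cohomology}
By localization, restriction identifies $H^*_{\CR,\bbT}(X_\theta)\otimes K$ with $V$. Moreover $\dim V=\sum_B|N/\zz B|$, which is the number of vertices.

For $\bk\in\mathsf K$, let $\Psi(\bk)\in\qq_{\ge0}^{2m}$ be the coordinates of $\bk$ in the minimal cone containing it. As in \cite[\S2]{CCIT3}, put
$$\phi_\bk=\prod_\rho u_\rho^{\lfloor\Psi_\rho(\bk)\rfloor}\cdot\one_{\bk-\sum\lfloor\Psi_\rho(\bk)\rfloor\bb_\rho}.$$
If $\bk=(v,e_J)$ with $J$ independent, then $\Psi_i=c^J_i(v)$ and $\Psi_{i'}=1-c^J_i(v)$ for $i\in J$. So $\phi_\bk=\phi_{J,v}$.

\begin{lem}\label{basis}
The classes $S_p$ form a basis of $V$.
\end{lem}
\begin{proof}
For a fixed $B$, the elements $v$ in the definition of $S_p$ represent $N/\zz B$. So the $S_p$ with basis $B$ have the same span as these $\phi_{B,v}$. At the fixed point $B$, the $\phi_{B,v}$ restrict to the unit classes of the different sectors, times products of tangent weights.

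Let $B'\ne B$, and choose $i\in B\setminus B'$. If $0<c_i^B(v)<1$, the sector of $\phi_{B,v}$ misses the fixed point $B'$. Otherwise $\phi_{B,v}$ has a factor $u_i$ or $u_{i'}$, which restricts there to $0$ or $\hbar$. Hence the matrix of restrictions to fixed points is block diagonal and invertible modulo $\hbar$.
\end{proof}

\subsection{Gromov-Witten theory}
For $\sigma\in V$ and dual bases $\{\gamma_a\},\{\gamma^a\}$ of $V$, put
$$\mathsf M(\sigma)\gamma=\gamma+\sum_{\delta,n,a}\frac{Q^\delta}{n!}\Big\langle\gamma,\sigma,\dots,\sigma,\frac{\gamma_a}{z-\psi}\Big\rangle_{0,n+2,\delta}\gamma^a .$$
We expand in $z^{-1}$. It is standard that
\begin{equation}\label{M:properties}
\mathsf M=1+O(z^{-1}),\quad \mathsf M(\sigma)1=1+\sigma z^{-1}+O(z^{-2}),\quad z\,d\mathsf M=\mathsf M\circ(d\sigma\star_\sigma-).
\end{equation}
The genus zero descendant invariants of $X$ are those of $X_\theta$ multiplied by the constant $\hbar^{m-d}$, and so is the pairing \cite[Proposition 6.4, Corollary 6.5]{JT}. Thus $\mathsf M$ and $\star_\sigma$ are the same for both stacks.

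For $\bk\in\mathsf K$ put
\begin{equation}\label{Ik}
I_\bk=\sum_\delta Q^\delta\prod_\rho\frac{\prod_{a\le0}(u_\rho+az)}{\prod_{a\le\kappa_\rho}(u_\rho+az)}\ \one_{\bk+\sum\lceil\kappa_\rho\rceil\bb_\rho},\qquad\kappa=\delta-\Psi(\bk).
\end{equation}
Here $a\in\kappa_\rho+\zz$, and $\delta$ runs over the relations for which $\{\rho:\kappa_\rho\notin\zz\}$ spans a cone. A term vanishes unless $\{\rho:\kappa_\rho\notin\zz_{\ge0}\}$ spans a cone, and in that case $\delta$ is effective. For independent $J$,
\begin{equation}\label{initial}
I_{(v,e_J)}|_{Q=0}=\phi_{J,v}.
\end{equation}
Write $t^vs^k$ for the monomial of $\bk=(v,k)$, and put $w_\bk=t^vs^k\prod_{i=1}^mQ_i^{\Psi_i(\bk)}$. Define a linear map $\I_0$ by $\I_0(w_\bk)=Q^{u/z}I_\bk$, where $Q^{u/z}=\prod Q_i^{u_i/z}$.

\begin{thm}[{\cite[Theorem 31]{CCIT1}}]\label{mirror}
Let $S\subset\mathsf K$ be finite, and let $x_\bl$, $\bl\in S$, be variables. There is $\sigma\in V[\![Q,x]\!]$, vanishing at $Q=x=0$, such that for all $\bk\in\mathsf K$,
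$$\I_0\big(w_\bk\,e^{\sum x_\bl w_\bl/z}\big)\in Q^{u/z}\,\mathsf M(\sigma)\,V[z][\![Q,x]\!].$$
\end{thm}

To match this with the cited statement (see also \cite[\S2]{CCIT2}), note that $zQ^{-u/z}\I_0(e^{\sum x_\bl w_\bl/z})$ is the $S$-extended $I$-function of $X_\theta$. It lies on Givental's cone after $z\mapsto-z$, and the tangent spaces of the cone correspond to the spaces $\mathsf M(\sigma)V[z]$. Now add $\bk$ to $S$ and differentiate at $x_\bk=0$. The theorem is proved for the dense torus of $X_\theta$. It specializes to $\bbT$, because evaluation maps are proper and so no equivariant parameter is inverted in $\mathsf M$ or in the $I_\bk$.

\section{Functions on the toric arrangement}\label{sec:functions}

In this section we work over $K(\B)$. Put
$$P_i=\prod_{i(H)=i}(1-y_H),\qquad Y_H=\frac{y_H}{1-y_H}.$$
Each component of $\check T$ contains $\ell_H$ hypertori of index $i(H)$. So the monomials $t^v$ of $P_i$ have $\overline v\in[0,1]\overline b_i$, and $P_i=1+Q_it^{b_i}$ at $\tau=0$. We have
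\begin{equation}\label{dF}
\partial_\chi F=-\lambda_\chi-\hbar\sum_H\chi(a_H)Y_H,\qquad \partial_{D_H}F=-\frac{\hbar}{\ell_H}Y_H .
\end{equation}

Let $\oO$ be the ring spanned by the functions $t^v/P^k$ with $(v,k)\in\mathsf K$, where $P^k=\prod P_i^{k_i}$. It contains the $Y_H$. We write $f\equiv f'$ if $f-f'$ is a sum of terms $(z\partial_\chi+\partial_\chi F)h$ with $\chi\in M_\cc$ and $h\in\oO$.

For any generic $\xi'$, define $G_p^{\xi'}$ by (\ref{cone:function}) with $\xi'$ in place of $\xi$. It is the rational function that sums the series
\begin{equation}\label{cone:series}
G_p^{\xi'}=\sum_{\overline v\in\xi'+\sigma_B}(t/p)^v .
\end{equation}
It vanishes off the component of $\check T$ containing $p$, and it lies in $\oO$ if $\xi'$ is small.

\subsection{Partial fractions}
In this subsection lines have the normals with $\chi(\xi)>0$.

\begin{lem}\label{partial}
If $p\notin H$, then
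$$G_pY_H=Y_H(p)\,G_p+\sum_{E\ni p}\ \sum_{p'\in E,\ p'\in H}\frac{\epsilon_p\epsilon_{p'}}{\chi(a_H)}\,\frac{q_{pp'}}{1-q_{pp'}}\,G_{p'}.$$
\end{lem}
\begin{proof}
Let $Z=\sum_{i=1}^m[0,1]\overline b_i$, and let $\mathcal V$ be the span of the $t^v/(P_1\cdots P_m)$ with $\overline v\in\xi+Z$. By (\ref{cone:function}), it contains $G_pY_H$ and all $G_{p'}$. The zonotope $Z$ is tiled by lattice translates of the parallelepipeds $\sum_{i\in B}[0,1]\overline b_i$, one for each basis \cite{Shephard}. As $\xi$ is generic, $\dim\mathcal V=\sum_B|N/\zz B|$ is the number of vertices.

For general $q$, exactly $d$ hypertori pass through a vertex $p'$. So $f/G_{p'}$ is regular at $p'$ for $f\in\mathcal V$. Let $\res_{p'}f$ be its value there. We claim that $\res_{p'}G_p=0$ for $p'\neq p$. This is clear if $p'$ lies on a hypertorus that misses $p$. Otherwise $p'/p$ is a nontrivial character of $\overline N/\sum_{H'\ni p}\zz a_{H'}$, so the numerator of $G_p$ vanishes at $p'$. Hence the $G_{p'}$ form a basis of $\mathcal V$, and $f=\sum(\res_{p'}f)G_{p'}$.

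Take $f=G_pY_H$. Clearly $\res_pf=Y_H(p)$. For $p'\ne p$, the residue vanishes unless $p'$ lies on $H$ and on $d-1$ hypertori $H_1,\dots,H_{d-1}$ through $p$. Let $E$ be the component of $\bigcap H_j$ containing $p$, with coordinate $\zeta$ given by $(t/p)^v=\zeta^{\chi(v)}$. By (\ref{cone:series}), the restriction of $G_p\prod_j(1-y_{H_j})$ to $\bigcap H_j$ is
$$|N_\tor|\sum(t/p)^v,\qquad v\in\overline N\Big/\sum_j\zz a_{H_j},\quad\epsilon_p\chi(v)>\epsilon_p\chi(\xi).$$
Sum first over the torsion subgroup. The result is zero on the components other than $E$. On $E$ it is $c\,\epsilon_p\zeta/(1-\zeta)$, where $c>0$ depends only on $E$.

So we may assume $p'\in E$. The same formula applies to $G_{p'}$, with coordinate $\zeta'=\zeta/q_{pp'}$, and $y_H=(\zeta')^{\chi(a_H)}$ on $E$. Letting $\zeta'\to1$ gives the stated coefficient.
\end{proof}

Let $\mathsf A_D$ be the operator defined by the right side of Theorem \ref{main1}.

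\begin{prop}\label{GM}
For $\gamma\in V$ we have $z\partial_Df_\gamma+f_\gamma\,\partial_DF\equiv f_{\mathsf A_D\gamma}$.
\end{prop}
\begin{proof}
Take $\gamma=S_p$, and let $\dot p=\partial_D\log p=-\sum_{H\ni p}d_Hc^B_{i(H)}\in M_\cc$. The derivation $\partial_D+\partial_{\dot p}$ kills functions of $t/p$, in particular $G_p$. Adding $(z\partial_{\dot p}+\partial_{\dot p}F)G_p\equiv0$, we get
$$z\partial_DG_p+G_p\partial_DF\equiv G_p(\partial_D+\partial_{\dot p})F=-\lambda_{\dot p}G_p-\hbar\sum_{H\not\ni p}\partial_D(\log y_H(p))\,G_pY_H .$$
The sum is over hypertori in the component of $p$. Now apply Lemma \ref{partial}, using $y_H(p)=q_{pp'}^{-\chi(a_H)}$ for $p'\in E$, $p'\in H$. This gives all terms of $\mathsf A_DS_p$, except those where $p'$ lies on the same hypertori as $p$. Those terms vanish, because $q_{pp'}$ is then a constant different from $1$.
\end{proof}

\subsection{Wall crossing}

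\begin{lem}\label{crossing}
Let $\xi_-,\xi_+$ be generic points separated by a single wall $\{\chi=k\}$, with $\chi(\xi_-)<k<\chi(\xi_+)$. Let $\Gamma^\pm$ be the linear maps $S_p\mapsto G_p^{\xi_\pm}$. Then $\Gamma^-=\Gamma^+\mathsf W_{\chi,k}$ as maps to $\Jac(F)$. If $\xi_\pm$ are small, then $k=0$ and $\Gamma^-\equiv\Gamma^+\mathsf W_{\chi,0}$.
\end{lem}
\begin{proof}
If $p$ lies on no line with normal $\chi$, then no facet of its cone is parallel to the wall, and $G_p^{\xi_-}=G_p^{\xi_+}$. Otherwise let $E=(I,\eta)$ be this line, and let $\xi_0$ be the point of the wall between $\xi_-$ and $\xi_+$. By (\ref{cone:series}),
\begin{equation}\label{jump}
G_p^{\xi_-}-G_p^{\xi_+}=\epsilon_ph,\qquad h=\sum_{\overline v\in\xi_0+\sigma_I}(t/p)^v .
\end{equation}

Let $H$ be a hypertorus in the component of $p$ with $\chi(a_H)\ne0$. It meets $E$ in $|\chi(a_H)|$ vertices $p'$, and their monomials $q_{pp'}$ differ by the $|\chi(a_H)|$-th roots of unity. So averaging $q_{pp'}^kG_{p'}^{\xi_+}$ over these vertices retains the terms of (\ref{cone:series}) with $\chi(v)\equiv k \bmod \chi(a_H)$. These $\overline v$ are the lattice points of $\xi_0+\sigma_I$ translated by $ja_H$, where $j\ge1$ if $\chi(a_H)>0$ and $j\ge0$ if $\chi(a_H)<0$. The average is therefore $hY_H$ in the first case and $h(1+Y_H)$ in the second. Summing over $H$ gives
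$$h\sum_H\chi(a_H)Y_H=\nu_\chi h+\sum_{p'\in E}\epsilon_{p'}q_{pp'}^kG_{p'}^{\xi_+}.$$
Since $\partial_\chi h=kh$, we obtain from (\ref{dF})
$$(z\partial_\chi+\partial_\chi F)h=(kz-\lambda_\chi-\nu_\chi\hbar)h-\hbar\sum_{p'\in E}\epsilon_{p'}q_{pp'}^kG_{p'}^{\xi_+}.$$
Set $z=0$ and solve for $h$ in $\Jac(F)$. With (\ref{jump}), this gives the first claim. If $\xi_\pm$ are small, then $|\chi(\xi_\pm)|<1$, so $k=0$. Also $h\in\oO$ by (\ref{jump}), and the same identity gives the second claim.
\end{proof}

\begin{lem}\label{constant}
Each of the functions $1$ and $Y_H$ is $\equiv f_\gamma$ for some $\gamma\in V$ that depends on neither $q$ nor $z$.
\end{lem}
\begin{proof}
We prove this for $Y_A=\prod_{H\in A}Y_H$, where $A$ is any set of hypertori with linearly independent $a_H$. We use descending induction on $|A|$.

Let $|A|=d$. If the members of $A$ do not lie in one component of $\check T$, then $Y_A=0$. Otherwise choose a small generic $\xi'$ inside the cone on the $a_H$, $H\in A$. By (\ref{cone:series}) and orthogonality of characters, $|N_\tor|Y_A$ is the average of the $G_p^{\xi'}$ over the vertices on $\bigcap_{H\in A} H$. Now move $\xi'$ to $\xi$ through small points, and use Lemma \ref{crossing}. The operators $\mathsf W_{\chi,0}$ do not depend on $q$ or $z$.

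If $|A|<d$, choose $\chi\ne0$ that kills the $a_H$, $H\in A$. Then $\partial_\chi Y_A=0$, so (\ref{dF}) gives
$$\lambda_\chi Y_A\equiv-\hbar\sum_{\chi(a_H)\ne0}\chi(a_H)Y_{A\cup\{H\}}.$$
This completes the induction.
\end{proof}

\section{The quantum product}\label{sec:product}

\subsection{The $I$-function on the toric arrangement}
Put
$$\W_0=\sum_\rho w_{\bb_\rho}=\sum_is_i(1+Q_it^{b_i}),\qquad\W=\sum_is_iP_i.$$
Then $\W-\W_0=\sum x_\bl(\tau)w_\bl$, where $\bl$ runs over the points $(v,e_i)\in\mathsf K$, and $x_\bl\in\cc[\![\tau]\!]$ vanishes at $\tau=0$. Define
$$\I(f)=\I_0\big(f\,e^{(\W-\W_0)/z}\big),$$
and extend it $\ff$-linearly. Below, $\partial$ is one of $\partial/\partial\tau_H$ and $Q_i\partial/\partial Q_i$. On functions of $q$ these act as $\partial_{D_H}$ and $\partial_{u_i}$.

Replacing $\bk$ by $\bk+\bb_\rho$ and $\kappa$ by $\kappa-e_\rho$ multiplies the product in (\ref{Ik}) by $u_\rho+\kappa_\rho z$, and preserves the sector. So $\I_0(w_{\bb_\rho}t^vs^k)$ is obtained from $\I_0(t^vs^k)$ by multiplying each term by $u_\rho+\kappa_\rho z$. That term contains $\prod_iQ_i^{u_i/z+\kappa_i}$, and $\sum\kappa_\rho\overline\bb_\rho=-\overline\bk$. This proves the following identities for $\I_0$ and $\W_0$, and they pass to $\I$ and $\W$ by the Leibniz rule:
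\begin{equation}\label{GKZ}
\I\big((z\partial_\mu+\partial_\mu\W-\lambda_\mu)f\big)=0,\qquad z\partial\,\I(f)=\I(z\partial f+f\,\partial\W).
\end{equation}
Here $\partial_\mu w_\bk=\mu(\bk)w_\bk$ for $\mu\in\Hom(N_L,\zz)$.

Taking $\partial_\mu=s_i\partial/\partial s_i$ gives $\I(s_iP_it^vs^k)=(\hbar-k_iz)\I(t^vs^k)$. Therefore
$$\J(t^v/P^k)=\frac{\I(t^vs^k)}{\prod_i\hbar(\hbar-z)\cdots(\hbar-(k_i-1)z)}$$
is compatible with multiplying numerator and denominator by $P_i$, and defines a linear map on $\oO$. For $f=t^v/P^k$ we have
$$z\partial f+f\partial F=\sum_i(\hbar-k_iz)\,t^v\partial P_i/P^{k+e_i},$$
and likewise for $\partial_\chi$, with the additional term $(z\chi(v)-\lambda_\chi)f$. So (\ref{GKZ}) becomes
\begin{equation}\label{J:rules}
\J(f)=0\ \text{ if }f\equiv0,\qquad z\partial\,\J(f)=\J(z\partial f+f\,\partial F).
\end{equation}

\subsection{Proof of Theorem \ref{main1}}
Define an operator $\mathsf U$ by $\J(f_\gamma)=Q^{u/z}\,\mathsf U\gamma$. We show that $\mathsf U=\mathsf M(\tau)$.

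Let $p$ have basis $B$. Then $\J(\hbar^dG_p)=\I(\widetilde G_p)$, where $\widetilde G_p=G_p\prod_{i\in B}s_iP_i$. This is a combination of the $w_{(v,e_B)}$ with coefficients in $\cc[\![\tau]\!]$. At $\tau=0$ we have $P_i=1-(t/p)^{b_i}$ for $i\in B$. So by (\ref{cone:series}),
$$\widetilde G_p|_{\tau=0}=\sum_{\overline v\in\xi+\sum_{i\in B}[0,1]\overline b_i}\eta_p(v)^{-1}w_{(v,e_B)}.$$
Now (\ref{initial}) and Theorem \ref{mirror} give
\begin{equation}\label{U:factor}
\mathsf U|_{Q=\tau=0}=1,\qquad\mathsf M(\sigma)^{-1}\mathsf U\in\mathrm{End}(V)[z][\![Q,\tau]\!],
\end{equation}
for some $\sigma\in V[\![Q,\tau]\!]$ without constant term. By Proposition \ref{GM} and (\ref{J:rules}),
\begin{equation}\label{U:equation}
z\frac{\partial\mathsf U}{\partial\tau_H}=\mathsf U\mathsf A_{D_H},\qquad zQ_i\frac{\partial\mathsf U}{\partial Q_i}+u_i\mathsf U=\mathsf U\mathsf A_{u_i}.
\end{equation}

The entries of $\mathsf A_D$ lie in $\Lambda$. Indeed, each nonzero $y_H(p)$ or $q_{pp'}$ that occurs is a root of unity times $Q^\delta$ times the exponential of a linear form in $\tau$. Here $\delta$ is a relation supported on $B$ and at most one further index. If $\delta\ne0$, its support is a circuit, so one of $\pm\delta$ is effective. If $\delta=0$, the root of unity is not $1$, because distinct hypertori with the same index, and distinct vertices with the same basis, are disjoint at $\tau=0$.

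Write $\mathsf U=\sum\mathsf U_{\delta,\nu}Q^\delta\tau^\nu$. The coefficients are Laurent series in $z^{-1}$. We show by induction that $\mathsf U_{\delta,\nu}=O(z^{-1})$ for $(\delta,\nu)\ne0$. If $\nu_H>0$, the first equation in (\ref{U:equation}) gives $z\nu_H\mathsf U_{\delta,\nu}=O(1)$. If $\nu=0$ and $\delta_i\ne0$, the second gives
$$z\delta_i\mathsf U_{\delta,0}+u_i\mathsf U_{\delta,0}-\mathsf U_{\delta,0}\,\mathsf A_{u_i}|_{Q=\tau=0}=O(1),$$
and we compare highest powers of $z$. So $\mathsf U=1+O(z^{-1})$, and (\ref{U:factor}) forces $\mathsf U=\mathsf M(\sigma)$.

It remains to find $\sigma$. By Lemma \ref{constant}, $1\equiv f_{\gamma_0}$ and $\partial_{D_H}F\equiv f_{\gamma_H}$ for constant classes $\gamma_0,\gamma_H$. At $\tau=0$, with $i=i(H)$ and $c=c_i^{\{i\}}$, we have
$$s_iP_iY_H=\frac1{|N_\tor|}\sum_{0<c(v)\le1}\eta_H(v)^{-1}w_{(v,e_i)}.$$
Applying $Q^{-u/z}\J$ and setting $Q=\tau=0$, we find $\gamma_0=1$ and $\gamma_H=D_H$. Thus
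\begin{equation}\label{unit}
f_1\equiv1,\qquad f_D\equiv\partial_DF.
\end{equation}
The second rule in (\ref{J:rules}), applied to the function $1$, now reads
$$z\frac{\partial(\mathsf U1)}{\partial\tau_H}=\mathsf UD_H,\qquad zQ_i\frac{\partial(\mathsf U1)}{\partial Q_i}+u_i\mathsf U1=\mathsf Uu_i.$$
By (\ref{M:properties}), the coefficients of $z^0$ give $\partial\sigma/\partial\tau_H=D_H$ and $Q_i\partial\sigma/\partial Q_i=0$. Hence $\sigma=\tau$. Comparing (\ref{U:equation}) with (\ref{M:properties}) shows that $\mathsf A_D$ is multiplication by $D$. \qed

\subsection{Proof of Theorem \ref{main2}}
By Theorem \ref{mirror} and the equality $\sigma=\tau$, we can write
$$\I(w_\bk)=Q^{u/z}\mathsf M(\tau)\Theta(w_\bk),\qquad\Theta(w_\bk)\in V[z][\![Q,\tau]\!].$$
Setting $z=0$ in $\Theta$ gives a linear map $\pi:\ff[\mathsf K]\to V\otimes\ff$. We have shown that $\pi(1)=1$ and $\pi(\widetilde G_p)=S_p$. Also $\pi(\partial_\mu\W)=\lambda_\mu$ by (\ref{GKZ}).

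The map $\pi$ is multiplicative, by the following argument, as in \cite{CCIT3}. Add $xw_\bk$ to $\W$. Theorem \ref{mirror} gives $\I(w_\bl e^{xw_\bk/z})=Q^{u/z}\mathsf M(\sigma(x))\Theta_x(w_\bl)$ with $\sigma(0)=\tau$. Apply $z\partial/\partial x$ at $x=0$, cancel $Q^{u/z}\mathsf M(\tau)$, and set $z=0$. We get $\pi(w_\bk w_\bl)=\sigma'(0)\star_\tau\pi(w_\bl)$. The case $\bl=0$ shows that $\sigma'(0)=\pi(w_\bk)$.

Next, every $\pi(w_\bk)$ is a unit. If not, some homomorphism from $V\otimes\ff$ to a field kills one of them. The $\bk$ for which $\pi(w_\bk)$ is not killed then form a proper face of $\mathsf K$. Choose $\mu\ne0$ that is nonnegative on $\mathsf K$ and zero on this face. The homomorphism kills $\pi(\partial_\mu\W)=\lambda_\mu$, contrary to (\ref{nonzero:weight}).

So $\pi$ extends to $\ff[N_L]$, and $\pi(s_i)\star_\tau\pi(P_i)=\hbar$. Eliminating $s_i=\hbar/P_i$ turns $\partial_\chi\W-\lambda_\chi$ into $\partial_\chi F$, and $\widetilde G_p$ into $\hbar^dG_p$. We obtain a ring homomorphism $\Jac(F)\to V\otimes\ff$ that sends $f_\gamma$ to $\gamma$.

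By (\ref{cone:series}), $t^vG_p=p^vG_p^{\xi+\overline v}$. Applying Lemma \ref{crossing} along the chosen path gives $t^vf_\gamma=f_{\mathsf T_v\gamma}$ in $\Jac(F)$. So the span of the $G_p$ in $\Jac(F)$ is stable under all $t^v$. Being finite dimensional, it is also stable under the $P_i^{-1}$. It contains $1$ by (\ref{unit}), so it is all of $\Jac(F)$. This proves the first two assertions.

By (\ref{dF}) and (\ref{unit}), $\hbar/(1-y_H)=\hbar-\ell_Hf_{D_H}$ in $\Jac(F)$. Substituting this in (\ref{cone:function}) gives the last assertion. \qed

\section{Circuits and Steinberg correspondences}\label{sec:Steinberg}

For $\tau=0$ and an untwisted divisor, the product can be written in a form close to that of \cite{JT}.

\begin{prop}\label{circuit:formula}
Let $D\in H^2_\bbT(X)$, let $J$ be independent, and let $v\in N_J$ have all $c_i=c^J_i(v)$ in $[0,1]$. Then
$$D\star\phi_{J,v}=D\cdot\phi_{J,v}-\sum_{j\notin J}\sum_\delta\frac{\langle D,\delta\rangle}{\delta_j}\,(-1)^{\sum m_i}\,Q^\delta\,\phi_{(v+\sum m_ib_i,\ e_{J\cup\{j\}})}.$$
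Here $\delta$ runs over the effective relations supported on a circuit $C\subset J\cup\{j\}$ such that $\delta_i-c_i\in\zz$ for some $i\in C$. The sums over $i$ are over $C$. We put $m_i=\lceil\delta_i-c_i\rceil$ if $\delta_i>0$, and $m_i=\lfloor\delta_i-c_i\rfloor+1$ if $\delta_i<0$.
\end{prop}
\begin{proof}
Take $\bk=(v,e_J)$ in (\ref{Ik}), and group the factors of $i$ and $i'$. If $i\in J$ and $\delta_i>0$, then $\kappa_i=\delta_i-c_i>-1$ and $\kappa_{i'}=-1-\kappa_i$. The factor is
$$\frac{\prod_{0\le a\le\kappa_i}(u_{i'}-az)}{\prod_{0<a\le\kappa_i}(u_i+az)}.$$
As $z\to\infty$ it tends to $(-1)^{m_i}$, times $u_{i'}$ if $\kappa_i\in\zz$. If $\delta_i<0$, exchanging $i$ and $i'$ gives the limit $(-1)^{m_i}$, times $u_i$ if $\kappa_i\in\zz$. If $j\notin J$ and $\delta_j\ne0$, then $\kappa_{j'}=-\kappa_j$, and the numerator has one factor fewer. The leading term is then the one just described, multiplied by $-1/(\delta_jz)$.

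No nonzero relation is supported on $J$. So $I_\bk=\phi_{J,v}+O(z^{-1})$, and hence $I_\bk=\mathsf M(0)\phi_{J,v}$. A relation contributes to the coefficient of $z^{-1}$ only if its support has exactly one index $j$ outside $J$. It occurs in (\ref{Ik}) exactly when $\kappa_i\in\zz$ for some $i\in C$. Its contribution is
$$-\delta_j^{-1}(-1)^{\sum m_i}Q^\delta\phi_{(v+\sum m_ib_i,\ e_{J\cup\{j\}})}.$$
By the divisor equation, multiplying by $\langle D,\delta\rangle$ gives the term of degree $\delta$ in $D\star\phi_{J,v}$.
\end{proof}

\begin{example}
Let $X=T^*\pp(w_1,\dots,w_m)$, so that the relations are the multiples of $\mathbf w=(w_1,\dots,w_m)$. The sectors $\pp_f$ of the zero section are indexed by the $f\in[0,1)$ with some $fw_i\in\zz$. The line bundle $\oO(w_i)$ has age $\langle fw_i\rangle$ on $\pp_f$. By the Euler sequence,
$$\hbar[\pp_f]=\one_f\prod_{fw_i\in\zz}(\hbar-u_i).$$
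If $B=[m]\setminus\{j\}$ and $\phi_{B,v}$ lies in the sector $f$, then
$$\int_{\pp_f}\phi_{B,v}=(-1)^{\#\{i\in B:\,c_i=0\}}/w_j.$$
These classes span $V$, so Proposition \ref{circuit:formula} becomes
$$D\star\gamma=D\cdot\gamma-\hbar\langle D,\mathbf w\rangle\sum_{f,f'}\sum_{\substack{s>0\\ s\in f-f'+\zz}}(-1)^{e(f,s)}\,Q^{s\mathbf w}\Big(\int_{\pp_f}\gamma\Big)[\pp_{f'}],$$
where $e(f,s)=\dim\pp_f+\sum_i\lceil sw_i-\langle fw_i\rangle\rceil$.

The operators here are the Steinberg correspondences $[\pp_f\times\pp_{f'}]$ of \cite{JT}. Every pair $(f,f')$ occurs, and the degrees depend on $f-f'$. For $\mathbf w=(1,2)$, writing $Q$ for $Q^{\mathbf w}$, we get
$$u_2\star\one_{1/2}=\frac{\hbar}{1+Q}\big(Q^{1/2}[\pp_0]+Q\,\one_{1/2}\big).$$
Theorem \ref{main1} gives the same answer. In \cite[Theorem 1.1]{JT} the pairs $(\frac12,0)$ and $(\frac12,\frac12)$ are assigned the same exponents, so that statement needs this correction.
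\end{example}

\begin{example}
Let $N=\zz$ and $b_1=2$, so that $X=[\cc^2/\mu_2]$. There are two hypertori, which are also the vertices. For $\xi>0$ we have $D_\pm=\frac12(u_1\pm\sqrt{-1}\,\one_{1/2})$ and $S_\pm=-2D_\pm$. At $\tau=x\one_{1/2}$ we have $q_{+-}=-e^{-\sqrt{-1}x}$. Theorem \ref{main1} gives
$$\one_{1/2}\star_\tau\one_{1/2}=u_1(\hbar-u_1)-\hbar\tan(x/2)\,\one_{1/2},$$
in agreement with \cite{BG}.
\end{example}

\section{Gromov-Witten theory in all genera}\label{sec:genus}

\subsection{The Givental-Teleman formula}
The classes $\Omega_{g,n}$ form a cohomological field theory over $\Lambda$. It is semisimple, because the localized Chen-Ruan ring is. We use the following facts from \cite{Gi}, \cite{Teleman}; see \cite{Zong} for the orbifold setting.

There is a unique symplectic $R(z)=1+O(z)$ that produces $\Omega$ from its degree zero part. Put $\widehat{\mathsf e}_\alpha=\mathsf e_\alpha/(\mathsf e_\alpha,\mathsf e_\alpha)^{1/2}$, and define covectors
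$$\mathsf r_\alpha(\gamma;z)=(R(z)\widehat{\mathsf e}_\alpha,\gamma)=(\widehat{\mathsf e}_\alpha,R(-z)^{-1}\gamma).$$
Then $\Omega_{g,n}(\gamma_1,\dots,\gamma_n)$ is a finite sum over stable graphs whose vertices are labelled by idempotents. The contributions are as follows.
\begin{itemize}
\item A leg contributes $\mathsf r_\alpha(\gamma_i;-\psi_i)$.
\item An edge contributes $\big(\delta_{\alpha\alpha'}-\sum_a\mathsf r_\alpha(\gamma_a;-\psi)\,\mathsf r_{\alpha'}(\gamma^a;-\psi')\big)/(\psi+\psi')$, where the sum is over dual bases of $V$.
\item A vertex of genus $g'$ and valence $n'$ contributes $(\mathsf e_\alpha,\mathsf e_\alpha)^{-(2g'-2+n')/2}$, times a universal polynomial in $\kappa$ classes and the coefficients of $\mathsf r_\alpha(1;z)/\mathsf r_\alpha(1;0)$.
\end{itemize}
The covectors satisfy
\begin{equation}\label{flatness}
(z\partial+D(\alpha))\,\mathsf r_\alpha(\gamma)=\mathsf r_\alpha(D\star_\tau\gamma)
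\end{equation}
for $(\partial,D)=(\partial/\partial\tau_H,D_H)$, where $D(\alpha)$ is the eigenvalue of $D\star_\tau$ on $\mathsf e_\alpha$. By the divisor equation, the same holds for $(Q_i\partial/\partial Q_i,u_i)$.

At $Q=\tau=0$ the theory is a direct sum over the fixed points. On the summand of $B$, every idempotent has
\begin{equation}\label{classical:norm}
(\mathsf e_\alpha,\mathsf e_\alpha)^{-1}=|N/\zz B|^2\prod_{i\in B}u_iu_{i'}.
\end{equation}
Here and in the next subsection, $u_i$ and $u_{i'}$ stand for their restrictions to $B$ when used as scalars. By orbifold quantum Riemann-Roch \cite{Tseng}, \cite[\S6]{Zong}, the operator $R(z)^{-1}$ multiplies $\phi_{B,v}|_B$ by
\begin{equation}\label{classical:R}
\prod_{i\in B}\mathsf s_{c_i}(z/u_i)\,\mathsf s_{1-c_i}(z/u_{i'}),\qquad c_i=c_i^B(v).
\end{equation}

We also use the formal properties of stationary phase at a nondegenerate critical point. The expansion does not depend on coordinates, vanishes on exact forms, and commutes with differentiation in parameters. Its coefficients are polynomials in the derivatives of the phase and the integrand, and in the inverse square root of the Hessian determinant.

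\subsection{Proof of Theorem \ref{main3}(1)}
Fix a basis $B$. We use the coordinates $\widetilde t^{\,v}=Q^{c^B(v)}t^v$, and put $x_i=\widetilde t^{\,b_i}$ for $i\in B$. For $j\notin B$ put $\delta^j=e_j-c^B(b_j)$. Then $P_j=1+\cdots$ if $\delta^j$ is effective, and $P_j=Q^{\delta^j}\widetilde t^{\,b_j}(1+\cdots)$ otherwise, where the dots vanish at $Q=\tau=0$. For independent $J$,
$$Q^{c^J(v)}t^v=\widetilde t^{\,v}\prod_{j\in J\setminus B}Q^{c^J_j(v)\delta^j}.$$
If all $c^J_j(v)\in[0,1]$, dividing by $\prod_{j\in J}P_j$ leaves only effective powers of $Q$. Hence $\partial_\chi F$ and $f_\gamma$ are power series in $Q,\tau$, with coefficients regular where all $x_i\ne-1$.

By the values of $u_j|_B$ in \S\ref{sec:geometry}, the differential of $F$ at $Q=\tau=0$ is that of
$$\sum_{i\in B}\big(\hbar\log(1+x_i)-u_i\log x_i\big).$$
This has $|N/\zz B|$ nondegenerate critical points, given by $x_i=u_i/u_{i'}$. They lift to $\Lambda$ by Hensel's lemma. By (\ref{unit}), $D(\alpha)=\partial_DF(\alpha)$. So the eigenvalue of $u_i\star_\tau$ at such a point $\alpha$ reduces to $u_i|_B$, for all $i\in[m]$. These values determine $B$. As $B$ varies, we have therefore found $\dim V$ distinct critical points, and by Theorem \ref{main2} there are no others.

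Put
\begin{equation}\label{l:def}
\mathsf l_\alpha(\gamma)=\Delta_\alpha^{-1/2}\,\mathsf s_0(-z/\hbar)^d\,\langle f_\gamma\rangle_\alpha(z)\in\Lambda[\![z]\!].
\end{equation}
By Proposition \ref{GM} and Theorem \ref{main1}, $\mathsf l_\alpha$ satisfies (\ref{flatness}). We claim that $\mathsf l_\alpha=\mathsf r_\alpha$, for compatible choices of square roots.

First let $Q=\tau=0$. By (\ref{flatness}) for the $u_i$, both covectors factor through restriction to the fixed point $B$. So it is enough to compare them on the classes $\phi_{B,v}$ that occur in the $S_p$ with basis $B$. For $\gamma=\phi_{B,v}$ we have $f_\gamma=\hbar^d\,\widetilde t^{\,v}/\prod_{i\in B}(1+x_i)$. Up to a constant, the integral is then the product over $i\in B$ of the Beta integrals
$$\int_0^\infty x_i^{c_i-u_i/z}(1+x_i)^{\hbar/z-1}\frac{dx_i}{x_i}=\frac{\Gamma(c_i-u_i/z)\,\Gamma(1-c_i-u_{i'}/z)}{\Gamma(1-\hbar/z)}.$$
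We may take $u_i,u_{i'}>0>z$ here, since the coefficients of the expansion are rational in $u_i,u_{i'}$. The series $\mathsf s_c(x)$ is the Stirling series of $\Gamma(c+1/x)$, and $\mathsf s_1=\mathsf s_0$. Hence
$$\mathsf s_0(-z/\hbar)^d\langle f_\gamma\rangle_\alpha(z)=f_\gamma(\alpha)\prod_{i\in B}\mathsf s_{c_i}(-z/u_i)\,\mathsf s_{1-c_i}(-z/u_{i'}).$$
This agrees with (\ref{classical:R}). Also $\Hess F(\alpha)=\det(\overline b_i)_{i\in B}^2\prod_{i\in B}(u_iu_{i'}/\hbar)$, so $\Delta_\alpha$ agrees with (\ref{classical:norm}). The claim therefore holds at $Q=\tau=0$.

Suppose that $\mathsf l_\alpha-\mathsf r_\alpha$ has a nonzero term $\mathsf d\,Q^\delta\tau^\nu$, and take $(\delta,\nu)$ minimal. If $\nu_H>0$, then (\ref{flatness}) gives $z\nu_H\mathsf d=0$. If $\nu=0$ and $\delta_i\ne0$, it gives $\mathsf d\circ(z\delta_i+\mathsf C)=0$ for a constant matrix $\mathsf C$. In both cases $\mathsf d=0$, a contradiction.

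So $\mathsf l_\alpha=\mathsf r_\alpha$. Taking $\gamma=1$ and $z=0$ gives the formula for $(\mathsf e_\alpha,\mathsf e_\alpha)$, and the formula for $R$ follows. \qed

\subsection{Rationality}\label{sec:rational}
By part (1), the graph sum for $\Omega_{g,n}(S_{p_1},\dots,S_{p_n})$ is a symmetric rational expression in the critical points of $F$. The square roots cancel at each vertex of a graph. So this class is rational in $(q^{1/\ell},\lambda,\hbar)$. Neither $F$ nor $G_p$ involves $\theta$, and neither does the pairing
$$(S_p,S_{p'})=\hbar^{2d}\sum_\alpha G_p(\alpha)G_{p'}(\alpha)/\Delta_\alpha.$$
Hence the rational function is independent of $\theta$.

Next we show that its poles on $\B$ do not move with $(\lambda,\hbar)$. Finitely many nonconstant monomial functions on $X_\theta$ give a proper map from $X$ to a representation $U$ of $\bbT$. By (\ref{nonzero:weight}), $U$ has no zero weight. The moduli stacks of stable maps are proper over $U\times\cM_{g,n}$. So the coefficients of the series
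$$e_\bbT(U)\,\Omega_{g,n}(S_{p_1},\dots,S_{p_n})$$
are polynomials in $(\lambda,\hbar)$. Their degree is bounded, since $c_1(X)=0$ and $\tau$ has degree two. Thus the series is itself a polynomial in $(\lambda,\hbar)$, with coefficients in $H^*(\cM_{g,n},\cc)[\![Q,\tau]\!]$. By interpolation at general values of $(\lambda,\hbar)$, these coefficients are rational functions on $\B$ over $\cc$.

\subsection{Proof of Theorem \ref{main3}(2) and (3)}
It remains to find the order of $\Omega_{g,n}$ along each prime divisor $\mathfrak d\subset\B$ defined over $\cc$. Fix a general point $q^0\in\mathfrak d$, a general numerical $\lambda$, and a small general $\hbar\ne0$. We locate all critical points of $F$ for $q$ near $q^0$.

If $\mathfrak d$ is not in the discriminant, each vertex of the arrangement at $q^0$ lies on exactly $d$ hypertori. Suppose that $\mathfrak d$ is a component of rank $r$, with dependent set $C$. Then $C$ is the only minimal dependent set with a common point at $q^0$. So a limit of vertices is of one of two kinds. A \emph{simple} point lies on $d$ hypertori and is the limit of one vertex. A \emph{multiple} point lies on $d+1$ hypertori, including all of $C$, and is the limit of $r+1$ vertices. There is at least one multiple point, because the $a_H$ span $N_\qq$.

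Near a simple point, use the coordinates $x_k=\log y_{H_k}$ of the hypertori through it. Up to a function of $q$,
$$F=\sum_{k=1}^d(\hbar\log x_k-\lambda_kx_k)+\hbar F_1(x,q).$$
Here $F_1$ is holomorphic, and the $\lambda_k$ are independent linear forms in $\lambda$. Substitute $x=\hbar x'$ and let $\hbar\to0$. We find one nondegenerate critical point, with $x_k\approx\hbar/\lambda_k$. It is holomorphic in $q$ near $q^0$.

Near a multiple point, write $C=\{H_0,\dots,H_r\}$ with relation $\sum n_ka_{H_k}=0$. Then $\varepsilon=\sum n_k\log y_{H_k}$ is a local equation of $\mathfrak d$. Put $x_k=n_k\log y_{H_k}$ for $1\le k\le r$, and take $x_{r+1},\dots,x_d$ from the other hypertori as before. Now
$$F=\hbar\log(\varepsilon-x_1-\dots-x_r)+\sum_{k=1}^d(\hbar\log x_k-\lambda_kx_k)+\hbar F_1(x,q).$$
There are two types of critical points.
\begin{enumerate}
\item[(a)] Put $\varepsilon=0$ and $x=\hbar x'$, and let $\hbar\to0$. With $\mu=1/(x_1'+\dots+x_r')$, the critical equations become $x_k'=1/(\lambda_k-\mu)$ for $k\le r$, $x'_k=1/\lambda_k$ for $k>r$, and
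$$\frac1\mu+\sum_{k=1}^r\frac1{\mu-\lambda_k}=0.$$
The last equation has $r$ simple roots. They give $r$ nondegenerate critical points, holomorphic in $q$ near $q^0$ and away from the hypertori.
\item[(b)] Put $x_k=\varepsilon x_k'$ for $k\le r$. Then $F-(r+1)\hbar\log\varepsilon$ extends holomorphically across $\varepsilon=0$. There it is the sum of
$$\hbar\log\big(x_1'\cdots x_r'(1-x_1'-\dots-x_r')\big)$$
and a function of $x_{r+1},\dots,x_d$ of the form found at a simple point. This has a nondegenerate critical point with $x_k'=1/(r+1)$, which extends holomorphically to $q$ near $q^0$.
\end{enumerate}
We have found as many distinct critical points as there are vertices. So these are the critical points that occur in part (1).

By (\ref{l:def}), $\mathsf r_\alpha(\gamma)$ is the stationary phase expansion of the form $f_\gamma\,d\log t$, up to $e^{F(\alpha)/z}$ and a factor independent of $q$. Its coefficients are clearly holomorphic at $q^0$ unless $\alpha$ is of type (b). They are holomorphic for type (b) as well. Indeed, in the coordinates of (b), $d\log t$ is $\varepsilon^r$ times a volume form. The denominator of $G_p$ involves at most $r$ members of $C$, and each gives $\varepsilon$ times a unit.

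By (\ref{unit}), we may compute $\mathsf r_\alpha(1)$ from the form $d\log t$ itself. So $\mathsf r_\alpha(1;z)/\mathsf r_\alpha(1;0)$ has holomorphic coefficients. Moreover $\mathsf r_\alpha(1;0)=\Delta_\alpha^{-1/2}$ is $\varepsilon^r$ times a unit for type (b), and a unit otherwise.

Thus the only singular factors in the graph sum are the $\Delta_\alpha^{(2g'-2+n')/2}$ with $\alpha$ of type (b). There are none if $\mathfrak d$ is not in the discriminant, and this completes the proof of (2). The positive integers $2g'-2+n'$ add up to $2g-2+n$ over the vertices of a graph. This gives the upper bound in (3).

Finally, the component of $\Omega_{g,n}$ in $H^0(\cM_{g,n})$ is
$$\sum_\alpha\Delta_\alpha^{(2g-2+n)/2}\ \mathsf r_\alpha(-;0)^{\otimes n}.$$
The covectors $\mathsf r_\alpha(-;0)$ are holomorphic at $q^0$, and orthonormal for a pairing that does not depend on $q$. So they remain linearly independent at $q^0$, and so do their $n$-th tensor powers for $n\ge1$. Hence the coefficient of $\varepsilon^{-r(2g-2+n)}$ is nonzero. \qed

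\begin{thebibliography}{99}

\bibitem{BMO} A. Braverman, D. Maulik and A. Okounkov, \emph{Quantum cohomology of the Springer resolution}, Adv. Math. 227 (2011).

\bibitem{BG} J. Bryan and T. Graber, \emph{The crepant resolution conjecture}, in Algebraic Geometry, Seattle 2005, Proc. Sympos. Pure Math. 80 (2009).

\bibitem{CCIT0} T. Coates, A. Corti, H. Iritani and H.-H. Tseng, \emph{Computing genus-zero twisted Gromov-Witten invariants}, Duke Math. J. 147 (2009).

\bibitem{CCIT1} T. Coates, A. Corti, H. Iritani and H.-H. Tseng, \emph{A mirror theorem for toric stacks}, Compos. Math. 151 (2015).

\bibitem{CCIT2} T. Coates, A. Corti, H. Iritani and H.-H. Tseng, \emph{Some applications of the mirror theorem for toric stacks}, arXiv:1401.2611.

\bibitem{CCIT3} T. Coates, A. Corti, H. Iritani and H.-H. Tseng, \emph{Hodge-theoretic mirror symmetry for toric stacks}, J. Differential Geom. 114 (2020).

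\bibitem{CIJ} T. Coates, H. Iritani and Y. Jiang, \emph{The crepant transformation conjecture for toric complete intersections}, Adv. Math. 329 (2018).

\bibitem{DS} A. D\"anzer and Y. Schuler, \emph{Gromov-Witten theory of the local model of the standard flop}, arXiv:2611.01260.

\bibitem{Gi} A. Givental, \emph{Gromov-Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001).

\bibitem{HS} T. Hausel and B. Sturmfels, \emph{Toric hyperk\"ahler varieties}, Doc. Math. 7 (2002).

\bibitem{ILLW} Y. Iwao, Y.-P. Lee, H.-W. Lin and C.-L. Wang, \emph{Invariance of Gromov-Witten theory under a simple flop}, J. Reine Angew. Math. 663 (2012).

\bibitem{JT1} Y. Jiang and H.-H. Tseng, \emph{The orbifold Chow ring of hypertoric Deligne-Mumford stacks}, J. Reine Angew. Math. 619 (2008).

\bibitem{JT} Y. Jiang and H.-H. Tseng, \emph{Hypertoric geometry and Gromov-Witten theory}, arXiv:1506.02065.

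\bibitem{JT3} Y. Jiang and H.-H. Tseng, \emph{The crepant transformation conjecture implies the monodromy conjecture}, arXiv:1507.00254.

\bibitem{Maulik} D. Maulik, \emph{Gromov-Witten theory of $A_n$-resolutions}, Geom. Topol. 13 (2009).

\bibitem{MO} D. Maulik and A. Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque 408 (2019).

\bibitem{MS} M. McBreen and D. Shenfeld, \emph{Quantum cohomology of hypertoric varieties}, Lett. Math. Phys. 103 (2013).

\bibitem{Nes} D. Nesterov, \emph{On the Hilbert-Chow crepant resolution conjecture}, arXiv:2601.03036.

\bibitem{PT} R. Pandharipande and H.-H. Tseng, \emph{Higher genus Gromov-Witten theory of $\mathrm{Hilb}^n(\cc^2)$ and CohFTs associated to local curves}, Forum Math. Pi 7 (2019).

\bibitem{SV} V. Schechtman and A. Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. 106 (1991).

\bibitem{Shephard} G. C. Shephard, \emph{Combinatorial properties of associated zonotopes}, Canad. J. Math. 26 (1974).

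\bibitem{Teleman} C. Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012).

\bibitem{Tseng} H.-H. Tseng, \emph{Orbifold quantum Riemann-Roch, Lefschetz and Serre}, Geom. Topol. 14 (2010).

\bibitem{Zhou} J. Zhou, \emph{Crepant resolution conjecture in all genera for type A singularities}, arXiv:0811.2023.

\bibitem{Zong} Z. Zong, \emph{Equivariant Gromov-Witten theory of GKM orbifolds}, arXiv:1604.07270.

\end{thebibliography}

\end{document}
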